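# 0-efficient triangulations by a single cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaco and Rubinstein proved that any triangulation of a closed, orientable, irreducible 3-manifold can be modified to a 0-efficient one, or else the manifold can be shown to be $S^3$, $\mathbb{RP}^3$ or $L(3,1)$. We give a short proof in which no cell is crushed or flattened. We cut along one family of disjoint spheres and identify the pieces by inspection. The same two lemmas prove the bounded and ideal versions of the theorem.

## 1. Introduction

We work in the PL category. A *triangulation* $T$ is a finite set of oriented tetrahedra, some of whose faces are glued in pairs by orientation-reversing affine maps. It may be disconnected or empty. The space $|T|$ is an orientable 3-manifold except at the *singular* vertices, whose links are neither spheres nor discs. We write $T^\circ$ for $|T|$ with small open neighbourhoods of all vertices removed.

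A *normal surface* meets each tetrahedron in disjoint normal triangles and quadrilaterals (quads). A connected normal surface without quads is a vertex link. A triangulation is *0-efficient* if every normal sphere and every normal disc is a vertex link. For manifolds with boundary, [7] asks this only of discs.

We prove the following results of Jaco and Rubinstein [7]. The closed case of Theorem A is their main theorem.

**Theorem A.** *Let $M$ be a compact, connected, orientable, irreducible, $\partial$-irreducible 3-manifold, possibly closed.*

1. *There is an algorithm that, given a triangulation of $M$, either modifies it to a 0-efficient triangulation of $M$ or identifies $M$ as one of $S^3$, $\mathbb{RP}^3$, $L(3,1)$, $B^3$. Each modification deletes some tetrahedra and reglues the rest. Hence, apart from these four manifolds, minimal triangulations are 0-efficient.*
2. *If $M\neq\mathbb{RP}^3$, then $M$ has a 0-efficient triangulation.*

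**Theorem B.** *Suppose in addition that $\partial M\ne\emptyset$, that $M\neq B^3$, and that every properly embedded incompressible annulus in $M$ is boundary-parallel. Then the interior of $M$ has an ideal triangulation. Every ideal triangulation can be modified algorithmically to one with no normal spheres, and a minimal one has none.*

### Previous proofs

The difficulty is to show that crushing a normal sphere changes the topology only in a controlled way.

- Jaco and Rubinstein [7] first enlarge the sphere, using barrier surfaces and Kneser finiteness. They then make the product regions simply connected, exclude cycles of prisms, and apply the Armentrout–Siebenmann theorem on cell-like maps.
- Barchechat [1] crushes an arbitrary normal sphere by a sequence of collapses of annuli, discs, $I$-bundles and prisms.
- Fowler [4], following unpublished work of Casson, treats the closed case using spines (see the account in [2]). Matveev's theory [9] is a general form of this route. One cuts a spine along a normal surface, simplifies it repeatedly until it is special, and dualises.
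- Burton [2] gave the simplest proof I know of. He collapses the sphere and then flattens the resulting cells by a five-step procedure, which passes through six types of non-tetrahedral cell. This reduces crushing to three atomic moves, whose possible effects are analysed separately. Burton, de Paiva, He and Hui [3] extend the method to ideal triangulations.

### What is new

The theorems and the smaller triangulation we produce are the known ones. The proof that this triangulation has the right topology is new.

We cut along the *whole* frontier of the $I$-bundle formed by the parallel pieces, and plug *both* sides of every cut. Lemma 1 says that this is surgery along disjoint spheres and discs. Lemma 2 says that the resulting pieces are the smaller triangulation, $I$-bundles, and three exceptional manifolds.

The frontier of a regular neighbourhood is embedded however the cells are identified with one another. So the proof needs no intermediate cell complexes, no ordering of moves, and no analysis of self-identifications. It also uses no spines, barriers, Kneser finiteness, cell-like maps or 3-sphere recognition. Sections 2–4 contain the complete proof of Theorem A(1).

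Several ingredients are familiar. The list of cells, the chains of wedges and the source of $L(3,1)$ come from [7]. Separating the product pieces from the rest is standard; see [10]. Cutting along individual vertical annuli appears in [1] and [9], and our splitting operation is the "decomposition along an annulus" of [3].

### Results used

Besides elementary PL topology, we use Alexander's theorem that $S^3$ and $B^3$ are irreducible. Two further classical facts are needed only to make the proof algorithmic.

**(H)** (Haken [5]; see [6].) A normal surface is determined up to normal isotopy by its vector of disc counts. There is a finite computable set of connected *fundamental* normal surfaces such that every such vector is a sum of their vectors. Euler characteristic is additive under these sums.

**(AN)** (Alexander, Newman; see [8].) Two finite simplicial complexes are PL homeomorphic if and only if they are related by finitely many stellar subdivisions, their inverses, and isomorphisms.

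## 2. Splitting along walls

A *pair* $(X,F)$ is a compact orientable 3-manifold $X$ with a compact surface $F\subset\partial X$. Let $\widehat X$ be $X$ with a cone attached to each component of $F$.

A *wall* is a properly embedded surface $c\times I\subset X$, where $c$ is a circle or an arc, that meets $F$ exactly in its two *ends* $c\times\partial I$. Write $Cc$ for the cone on $c$, which is a disc. To *split* along the wall, cut $X$ along it and glue a *plug* $Cc\times I$ to each of the two copies of $c\times I$. The surface of the new pair is $F$ cut along the ends, together with the discs $Cc\times\partial I$ of both plugs.

A *surgery* cuts a space along a sphere or properly embedded disc in its manifold part, and glues a ball to each of the two copies. The ball is attached along its whole boundary in the first case, and along a disc in the second.

When we treat closed manifolds, $F=\partial X$ will consist of spheres. The walls are then annuli, the plugs are 2-handles, and all surgeries are along spheres.

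**Lemma 1.** *Let $(Y,G)$ be obtained from $(X,F)$ by splitting along disjoint walls. If every end of every wall cuts a disc off $F$, then $\widehat Y$ is obtained from $\widehat X$ by surgeries, one for each wall.*

*Proof.* Let an end $c$ cut a disc $D$ off a component $F_0$ of $F$. Push $D$ slightly into the cone on $F_0$, keeping $c$ fixed, to get a disc $D_c$. If $c$ is an arc, the rest of $\partial D$ slides along $\partial\widehat X$. The disc $D_c$ divides the cone into two pieces. They are homeomorphic, relative to their bases, to the cones on $D\cup D_c$ and on $(F_0\setminus D)\cup D_c$.

Every other end in $F_0$ lies in one of these two bases and still cuts a disc off it, so we may repeat. We obtain disjoint discs $D_c$, one for each end, which divide the cones on the components of $F$ into cones on the components of $G$.

Each wall, together with the discs at its two ends, is a sphere or a properly embedded disc in $\widehat X$. These surfaces are disjoint. Perform surgery along all of them, using plugs as the balls. The result is $Y$ with a cone on each component of $G$. ∎

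## 3. The pieces

A *normal region* of $T$ is a compact 3-manifold $X\subset|T|$ that contains no vertex and whose frontier $F$ is a normal surface. Since $X$ contains no vertex, it meets the simplices of $T$ in pieces of the following kinds.

- In an edge, the pieces are *segments*.
- In a face, they are *rectangles*, lying between two parallel normal arcs, and *hexagons*, cut out by one normal arc of each type.
- In a tetrahedron, they are *slabs*, *cores* and *wedges*. A slab lies between two parallel normal discs. A core is a truncated tetrahedron, cut out by one triangle of each type. A wedge is cut out by a quad and two triangles.

Consider the wedge in a tetrahedron $abcd$ cut out by triangles at $a$ and $b$ and a quad separating $ab$ from $cd$. It has rectangles in $acd$ and $bcd$. It has hexagons in $abc$ and $abd$, which share a segment of $ab$. We say that the wedge *matches* its two hexagons by the affine map $abc\to abd$.

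Every hexagon has a core or a wedge on each side, or on its only side if it lies in $\partial|T|$. So the wedges form *chains*, joined along hexagons. A chain either closes up or has two ends, each on a core or on $\partial|T|$.

**Definition.** The triangulation $T_X$ consists of those tetrahedra of $T$ that contain a core. Two of their faces are glued if the corresponding hexagons are identified in $T$ or joined by a chain. The gluing map is the composite of the gluings and matchings along the way.

This composite has an odd number of orientation-reversing factors, so it reverses orientation.

**Lemma 2.** *Every normal region $(X,F)$ can be split along disjoint walls into a pair $(Y,G)$ such that $\widehat Y$ is the disjoint union of*

1. *$|T_X|$;*
2. *$I$-bundles over compact surfaces, with each component of the $\partial I$-bundle coned off;*
3. *copies of $B^3$, $S^3$ and $L(3,1)$.*

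*Proof.* Inside $X$, thicken every segment to a thin *beam* and every rectangle to a thinner *plate*. Let $N$ be the union of the beams, plates and slabs. Each of these has the form $(\text{disc})\times I$ and meets $F$ in $(\text{disc})\times\partial I$. They meet one another, and $\partial|T|$, in unions of fibres. So $N$ is an $I$-bundle over a compact surface, whose 0-, 1- and 2-handles lie under the beams, plates and slabs. Its $\partial I$-bundle is $N\cap F$.

Each component of the frontier of $N$ in $X$ is an $I$-bundle over a circle or an arc. It is two-sided in an orientable manifold, so it is not a Möbius band. **These components are our walls.** The plugs on the $N$ side extend the $I$-bundle over the discs $Cc$. This gives the pieces of type (2).

The other side is $W=\overline{X\setminus N}$. It consists of trimmed cores and trimmed wedges, glued along trimmed hexagons.

A trimmed core is a truncated tetrahedron with its six segments bevelled off. The bevels lie in the walls.

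A wedge is trimmed along three disjoint sets: its segment in $ab$ and its two rectangles. What remains is a prism $(\text{hexagon})\times[0,1]$, whose six sides lie alternately in the walls and in $F$. The three sides in the walls join $ab$ to $ab$, $ac$ to $ad$, and $bc$ to $bd$. Thus the product structure realises the matching of the two hexagons.

There are three kinds of component of $W$.

*Components containing a core.* Here each chain is a collar on a hexagonal face of a core, so we may absorb it into that core. The union of these components is then the set of trimmed cores, glued as in $T_X$. This is $T_X^\circ$ with a neighbourhood of each edge drilled out, and the walls are the frontiers of these neighbourhoods. The plugs put the neighbourhoods back, and the cones put the vertices back. We obtain $|T_X|$.

*A chain with both ends on $\partial|T|$.* This is a ball. Its three plugs, and then its three cones, are balls attached along discs. We obtain $B^3$.

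*A closed chain.* This is a hexagon bundle over a circle. Its monodromy preserves the orientation and the alternation of the sides, so it is a rotation through a multiple of $2\pi/3$. The chain is therefore a solid torus. Its walls are either three annuli that each cross a meridian once, or one annulus that crosses it three times. Attaching 2-handles along the walls and capping the boundary spheres gives $S^3$ or $L(3,1)$ respectively. ∎

## 4. Proof of Theorem A(1)

**Proposition 3.** *Let $T$ triangulate a compact orientable 3-manifold $M$, and let $S$ be a normal sphere or disc. The tetrahedra containing no quad of $S$ can be reglued, computably, to form a triangulation $T'$ with the following property: surgeries turn $M$ into the disjoint union of $|T'|$ and copies of $S^3$, $\mathbb{RP}^3$, $L(3,1)$ and $B^3$.*

*Proof.* Choose the vertex neighbourhoods to miss $S$. Let $X$ be $T^\circ$ with a thin open product neighbourhood of $S$ removed. This is a normal region, and its frontier $F$ consists of the vertex links and two copies of $S$. A tetrahedron contains a core exactly when it contains no quad of $S$. Put $T'=T_X$.

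The space $\widehat X$ is $M$ surgered along $S$. Every component of $F$ is a sphere or a disc, so every end of a wall cuts off a disc. By Lemma 1, further surgeries give the space $\widehat Y$ of Lemma 2.

The surface $G$ also consists of spheres and discs. So the base of each $I$-bundle in Lemma 2 is double covered by spheres or discs, and is $S^2$, $\mathbb{RP}^2$ or $D^2$. The corresponding piece is $S^3$, $\mathbb{RP}^3$ or $B^3$. ∎

Now let $M$ be as in Theorem A, and suppose that its triangulation $T$ is not 0-efficient. Some normal sphere or disc $S$ then contains a quad, so $T'$ has fewer tetrahedra than $T$.

Every sphere or properly embedded disc in $M$, $S^3$ or $B^3$ cuts off a ball. So any sequence of surgeries on $M$ yields $M$ together with copies of $S^3$ and $B^3$. By Proposition 3, **either a component of $T'$ triangulates $M$, or $M$ is one of $S^3$, $\mathbb{RP}^3$, $L(3,1)$, $B^3$.** In the first case we replace $T$ by that component and repeat. The number of tetrahedra falls each time, so the process stops.

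It remains to make two steps effective.

*Finding $S$.* Suppose that $S$ exists, and write it as a sum of fundamental surfaces by (H). No summand is a vertex link, because adding a vertex link to a normal surface adds a separate component. Some summand has positive Euler characteristic, so it is a sphere, disc or projective plane containing a quad. In the last case, the boundary of its regular neighbourhood is a normal sphere containing a quad. Inspecting the fundamental surfaces therefore either finds a suitable $S$ or shows that $T$ is 0-efficient.

*Choosing the outcome.* There are finitely many candidates: the components of $T'$ and the four exceptional manifolds. At least one is homeomorphic to $M$. Pass to second barycentric subdivisions and search, in parallel, for stellar moves from $T$ to each candidate. By (AN), one search succeeds. ∎

Jaco and Rubinstein make this last choice with the Rubinstein–Thompson 3-sphere recognition algorithm. That algorithm can be substituted for speed, but the proof does not need it.

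## 5. Proof of Theorem A(2)

By part (1), it suffices to exhibit 0-efficient triangulations of $B^3$, $S^3$ and $L(3,1)$. We verify the standard examples, which also appear in [7].

The *weight* of an edge is its number of intersections with a given normal surface. Suppose a tetrahedron contains $t$ triangles and $q$ quads. Then the three sums of weights of opposite edges are
$$t,\qquad t+2q,\qquad t+2q,$$
where the first belongs to the pair of edges missed by the quads. In particular, the largest sum occurs at least twice. The weights determine the quads, then the triangles, and hence the surface.

**$B^3$ and $S^3$.** In one tetrahedron $abcd$, glue $abc$ to $abd$. The result is the join of an arc and a circle, which is $B^3$. Gluing also $acd$ to $bcd$ gives the join of two circles, which is $S^3$.

In both cases $ac=ad$ and $bc=bd$. The sums for $\{ac,bd\}$ and $\{ad,bc\}$ therefore agree, so every quad misses $ab$ and $cd$. One such quad is by itself a two-sided normal annulus or torus. Every normal surface thus consists of parallel copies of this surface and vertex links.

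**$L(3,1)$.** Take two tetrahedra and glue
$$012\to123,\qquad 0'1'2'\to1'2'3',\qquad 013\to0'2'3',\qquad 023\to0'1'3'.$$
The first two gluings make two standard one-tetrahedron solid tori, and the last two identify their boundaries. There is one vertex, and there are three edges:
$$x=\{01,12,23,0'2',1'3'\},\qquad y=\{02,13,0'1',1'2',2'3'\},\qquad z=\{03,0'3'\}.$$
The faces give the relations $y=x^2$, $x=y^2$ and $z=xy=yx$. So this is a lens space with fundamental group $\mathbb Z/3$, namely $L(3,1)$.

Write $x,y,z$ also for the weights of a normal surface. The sums in the two tetrahedra are $(2x,2y,x+z)$ and $(2x,2y,y+z)$. If $x\ne y$, then $x+z$ and $y+z$ must both equal $2\max(x,y)$, which is impossible. So $x=y$, and then $z\le x$.

The total weight around each face is even, so $x$ and $z$ are even. Hence $(x,y,z)$ is a non-negative integer combination of $(2,2,2)$ and $(2,2,0)$. These are the weights of the vertex link and of the torus around the loop $z$, which are disjoint. So the only normal sphere is the vertex link. ∎

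## 6. Proof of Theorem B

Let $M^*$ be $M$ with each boundary component coned off. No boundary component is a sphere, so every cone point is singular. An ideal triangulation is a triangulation of $M^*$ in which every vertex is singular.

Coning off a triangulation of $M$ gives some triangulation of $M^*$. The link of a non-singular vertex is a normal sphere, so a triangulation of $M^*$ without normal spheres is ideal. It therefore suffices to prove the following statement and iterate it.

> If a triangulation $T$ of $M^*$ contains a normal sphere, then there is a normal region $X$ such that $T_X$ has fewer tetrahedra than $T$ and some component of $T_X$ triangulates $M^*$.

We will find a normal region $X$ such that

- (a) some tetrahedron contains no core;
- (b) $\widehat X$ is $M^*$ or $M^*\sqcup S^3$;
- (c) every end of every wall of Lemma 2 bounds a disc in $F=\partial X$.

These properties suffice. All walls are annuli, since $T$ has no unglued faces. By Lemma 1 and irreducibility, $M^*$ is a component of $\widehat Y$. It has singular points, so it is not of type (3) in Lemma 2. If it were of type (2), then $M$ would be an $I$-bundle over a closed surface with $\chi\le0$. The annulus over an essential two-sided curve would then be incompressible and not boundary-parallel. So $M^*$ is a component of $|T_X|$, and $T_X$ is smaller than $T$ by (a).

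### Case 1: every vertex is singular

The normal sphere $S$ contains a quad. Take $X$ as in Proposition 3. Then (a) and (b) hold.

A wall that meets no plate encircles a single beam, so its ends bound discs. Any other wall has an end on a copy of $S$, because no rectangle has both of its normal arcs on vertex links. That end bounds a disc in the copy of $S$. The other end therefore bounds a disc in $X$. If it lies on a copy of $S$, it bounds a disc there. If it lies on a vertex link, it bounds a disc there because $T^\circ\cong M$ is $\partial$-irreducible. This proves (c).

### Case 2: some vertex is not singular

For a subcomplex $K$ of $T$, let $X_K$ be the complement of an open regular neighbourhood of $K$. Call $K$ *good* if it contains all the vertices and at least one edge, and some component of $X_K$ is homeomorphic to $M$. A spanning forest with exactly one singular vertex in each tree is good.

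Choose a maximal good $K$ and put $X=X_K$. Then $X$ is connected, since otherwise we could add to $K$ all simplices meeting an unwanted component. So $X\cong M$.

*$X$ is a normal region.* Let $\sigma$ be a face not in $K$. If exactly two sides of $\sigma$ lie in $K$, then adding $\sigma$ and its third side is an elementary expansion, which does not change $X$ up to homeomorphism. If all three sides lie in $K$, then adding $\sigma$ cuts $X$ along a disc, which leaves a copy of $M$. Both contradict maximality. So at most one side of $\sigma$ lies in $K$.

Now consider a tetrahedron not in $K$. Its faces do not all lie in $K$, since $X$ has no ball component. So its edges in $K$ are none, one, two opposite edges, or the three sides of a face in $K$. Accordingly, $X$ meets it in one core, one wedge, one quad slab or one triangle slab. Thus $X$ is a normal region satisfying (b). It satisfies (a) because $K$ contains an edge.

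*Property (c) holds.* Suppose that an end of a wall $A$ bounds no disc in $\partial X$. By $\partial$-irreducibility, $A$ is incompressible, so it is boundary-parallel. It divides $X$ into a solid torus and a manifold $X'\cong M$. Let $N_0$ be the component of the $I$-bundle $N$ adjacent to $A$. We claim that $\overline{X\setminus N_0}$ has a component homeomorphic to $M$.

If $N_0$ lies in the solid torus, then $X'$ is such a component. Otherwise $N_0\subset X'$. Let $c$ be the boundary circle of its base surface that lies under $A$. Disjoint arcs with endpoints on $c$ cut the base into discs and collars of the other boundary circles. The vertical discs over these arcs are properly embedded in $X'$, so cutting along them leaves a copy of $M$. The resulting pieces are balls and components of $\overline{X'\setminus N_0}$ with collars attached. Since $M$ is not a ball, the claim follows.

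Add to $K$ the edges, faces and tetrahedra that contain the segments, rectangles and slabs of $N_0$. Each of these simplices meets $X$ in just that one piece. So we obtain a strictly larger subcomplex $K'$ with $X_{K'}\cong\overline{X\setminus N_0}$. By the claim, $K'$ is good, which contradicts maximality. This proves (c).

Finally, both cases are effective. In Case 1 we find $S$, or show that there is none, as in Section 4. In Case 2 there are only finitely many subcomplexes to try. Either way we obtain a finite list of smaller triangulations that includes one of $M^*$, and we select one using (AN). ∎
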